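\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathscr K}
\newcommand{\Le}{\mathfrak L}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sech}{sech}
\title{The Viscosity Method for Closed Geodesics\\ without the Entropy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

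\begin{abstract}
We study the critical points of $E_\sigma=\int(1+\sigma^2\kappa^2)\,ds$ on a closed Riemannian manifold as $\sigma\to0$. Under an energy bound alone, they subconverge to a closed geodesic or a point, and the index is lower semi-continuous. In dimension at least $3$, the index controls the viscous energy. The min-max construction then works along every sequence $\sigma\to0$, with viscous energy $O(\sigma)$, smooth convergence away from finitely many loops, and two-sided index bounds. For analytic or bumpy metrics, in every dimension, the min-max level is $\beta(0)+8\sqrt2N\sigma+o(\sigma)$ with $N$ an integer. Every closed manifold carries a family whose level is independent of small $\sigma$, and an example shows that the order $\sigma$ is optimal for general families.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{General Framework}

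Let $(M^m,g)$ be a closed connected smooth Riemannian manifold, $m\ge2$. Let $X$ be the space of $W^{2,2}$ immersions $u:S^1=\R/\Z\to M$ of constant speed. Writing $s$ for the arc length and $\kappa$ for the geodesic curvature, we set
\[
\Le(u)=\int ds,\qquad B(u)=\int\kappa^2ds,\qquad E_\sigma=\Le+\sigma^2B.
\]
The viscosity method solves a min-max problem for $E_\sigma$ and then lets $\sigma$ tend to $0$. An admissible family $\A$ of dimension $d$ is a homotopy-invariant collection of $d$-parameter families $f:Y\to X$ (Definition \ref{adm}). Its level is
\[
\beta(\sigma)=\inf_{\A}\max_Y E_\sigma\circ f.
\]

Michelat and Rivière \cite[Theorem 1.1]{MR} use Struwe's monotonicity trick \cite{St} to select a sequence $\sigma_n\to0$ and critical points $u_n$ of $E_{\sigma_n}$, at level $\beta(\sigma_n)$, which satisfy the \emph{entropy condition}
\begin{equation}\label{entropy}
\sigma_n^2B(u_n)\le\frac1{\log(1/\sigma_n)}.
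\end{equation}
They deduce that $u_n$ converges uniformly to a closed geodesic $\gamma$ of length $\beta(0)$, that the derivatives converge almost everywhere, and that $\Ind(\gamma)\le\liminf\Ind(u_n)$. In the journal version, existence is proved for surfaces and reduced to a topological condition in higher dimension.

Closed geodesics are classically known to exist, so the questions left open concern the method. Must $\sigma_n$ be selected? What is the true size of the viscous energy? What is lost in the limit? Do admissible families of immersions always exist?

\subsection{Statement of the Results}

Let $\K_\sigma$ be the set of critical points $u$ of $E_\sigma$ with $E_\sigma(u)=\beta(\sigma)$ and $\Ind(u)\le d$. The index and nullity of a limit geodesic refer to the length. A metric is \emph{bumpy} if all its non-constant closed geodesics, iterates included, are non-degenerate.

\begin{theorem}\label{main}
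For every admissible family of dimension $d$, the set $\K_\sigma$ is non-empty for all small $\sigma>0$, and the following holds.
\begin{enumerate}
\item[(1)] Let $m\ge3$ and $N_0=\lfloor d/(m-2)\rfloor$. As $\sigma\to0$,
\[
\max_{u\in\K_\sigma}\sigma^2B(u)\le\big(4\sqrt2N_0+o(1)\big)\sigma,\qquad
0\le\beta(\sigma)-\beta(0)\le\big(8\sqrt2N_0+o(1)\big)\sigma.
\]
For \emph{every} $\sigma_n\to0$ and \emph{every} $u_n\in\K_{\sigma_n}$, a subsequence converges to a closed geodesic $\gamma$ of length $\beta(0)$. The convergence is uniform, and smooth away from at most $N$ points, where $\Ind(\gamma)+(m-2)N\le d$. If $d<m-2$, then for small $\sigma$ the set $\K_\sigma$ consists of geodesics and $\beta(\sigma)=\beta(0)$.
\item[(2)] Let $m\ge2$ and let $g$ be real-analytic or bumpy. There is an integer $N\ge0$, with $(m-2)N\le d$, such that
\[
\beta(\sigma)=\beta(0)+8\sqrt2\,N\sigma+o(\sigma).
\]
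If $N=0$, then $\beta$ is constant near $0$.
\end{enumerate}
Admissible families exist on every $(M^m,g)$, $m\geq2$, in the following strong sense.
\begin{enumerate}
\item[(3)] Let $w>0$ be the Birkhoff width of a non-trivial homotopy class of maps $S^{d+1}\to M$ (there is one with $0\le d\le m-1$). There are an admissible family of dimension $d$, a closed geodesic $\gamma$ of index at most $d$, and $\sigma_0>0$ such that
\[
\beta(\sigma)=\beta(0)=w\quad\text{and}\quad\gamma\in\K_\sigma\qquad\text{for all }0<\sigma\le\sigma_0.
\]
\end{enumerate}
\end{theorem}

The family in (3) is obtained from sweepouts by discarding the curves whose length is below a threshold. In \cite{MR} the threshold is half the width, while ours is close to the width. We also construct sweepouts whose non-constant curves are all immersed (Proposition \ref{cord}). Parts (1) and (2) apply to these as to any other family.

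Theorem \ref{main} rests on a description of arbitrary sequences of critical points.

\begin{theorem}\label{seq}
Let $\sigma_n\to0$, and let $u_n$ be critical points of $E_{\sigma_n}$ with $\Lambda^{-1}\le E_{\sigma_n}(u_n)\le\Lambda$. Along a subsequence, the following holds.
\begin{enumerate}
\item[(1)] The curves $u_n$ converge uniformly to a closed geodesic $\gamma$, possibly constant, and $\Ind(\gamma)\le\liminf\Ind(u_n)$.
\item[(2)] If $m\ge3$, then for some $C=C(M,g,\Lambda)$,
\[
C^{-1}\sigma_nB(u_n)-C\le\Ind(u_n)\le C\sigma_nB(u_n)+C.
\]
In particular, $\sigma_n^2B(u_n)\to0$ if and only if $\sigma_n\Ind(u_n)\to0$.
\item[(3)] If $\sigma_nB(u_n)$ is bounded, then $\sigma_nB(u_n)\to4\sqrt2N$ for an integer $N\ge0$, and $E_{\sigma_n}(u_n)\to\Le(\gamma)$. The convergence is smooth away from at most $N$ points, and the $u_n$ are geodesics if $N=0$. Moreover,
\begin{align}
\liminf\Ind(u_n)&\ge\Ind(\gamma)+(m-2)N,\label{low}\\
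\limsup\big(\Ind(u_n)+\Null(u_n)\big)&\le\Ind(\gamma)+\Null(\gamma)+(2m-3)N.\label{up}
\end{align}
\end{enumerate}
\end{theorem}

Theorem \ref{seq} collects Proposition \ref{count} and Theorems \ref{limit}, \ref{bubble}, \ref{lsc} and \ref{usc}. Theorem \ref{main} is proved in Sections \ref{expansion} and \ref{families}.

Several developments have followed \cite{MR}. Michelat \cite{Mi} combined the index bounds of Lazer and Solimini \cite{LSo} with the monotonicity trick. His result again concerns a selected sequence $\sigma_n$, and gains a factor $\log\log(1/\sigma_n)$ in \eqref{entropy}. For minimal surfaces, lower semi-continuity of the index under an entropy condition is due to Rivière \cite{Ri} and Pigati and Rivière \cite{PR}. Inequalities of the type \eqref{up}, in which bubbles contribute their index and nullity, were proved for conformally invariant problems by Da Lio, Gianocca and Rivière \cite{DGR}; see also \cite{MR2}.

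Our bubbles are Euler's borderline elasticae. In the Euclidean plane, Miura \cite{Miu} related $E_\sigma$ to phase transitions and found these curves in the boundary layers of minimisers. Bellettini, Lorenzini, Novaga and Scala \cite{BLNS} computed the first-order $\Gamma$-limit for plane curves, in which each loop costs $8\sqrt2\sigma$. So this constant is known. The new points are the treatment of unstable critical points in curved manifolds of any dimension, and the control of the loops by the index. The conserved quantities of elasticae are classical (see \cite{LS1}), and the almost conserved momentum $P$ below is the one used in \cite{MR}.

One might hope that $\beta$ is always constant near $0$, or that the convergence always holds in $C^1$. Both statements fail as soon as $d=m-2$.

\begin{prop}\label{sharp}
On the flat torus $\R^m/\Z^m$, $m\ge3$, there is an admissible family of dimension $m-2$ with $\beta(\sigma)=1+8\sqrt2\sigma+o(\sigma)$. For all $\sigma_n\to0$ and $u_n\in\K_{\sigma_n}$, Theorem \ref{seq}(3) holds with $N=1$ and with equality in both \eqref{low} and \eqref{up}.
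\end{prop}

Our results have three limitations. We take $g$ smooth, whereas \cite{MR} allows class $C^3$. We do not claim that $N_0$ is optimal when $d\ge2(m-2)$. Finally, Theorem \ref{seq}(2) is false on surfaces (Section \ref{examples}), and we do not know whether an analogue of Theorem \ref{main}(1) holds there for all families.

\section{Analytic and Geometric Preliminaries}

We embed $M$ isometrically in $\R^q$ and denote by $\Pi_y$ the orthogonal projection onto $T_yM$. The curvature tensor is $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. Along $u\in X$, the covariant derivative with respect to $s$ is $D$. Given $\sigma>0$, we use the fast variable $x=s/\sigma$, and a prime on a field along $u$ stands for $\sigma D$. We put
\[
T=\partial_su,\qquad K=T',\qquad\text{so that}\qquad |K|=\sigma\kappa,\qquad\int|K|^2dx=\sigma B(u).
\]
The symbol $\perp$ denotes the component orthogonal to $T$, and $\nabla^\perp U=(U')^\perp$.

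The index and nullity of a critical point are those of the second variation on normal fields. The index counts negative definite directions, and a constant curve has index $0$.

We use the usual notion of a min-max family with boundary, as in \cite{Mi}.

\begin{defi}\label{adm}
An \emph{admissible family of dimension $d$} is a non-empty collection $\A$ of triples $(Y,Z,f)$. Here $Y\neq\varnothing$ is a compact polyhedron of dimension at most $d$, $Z$ is a possibly empty subpolyhedron, and $f:Y\to X$ is continuous. We require that
\begin{enumerate}
\item[1)] $\A$ is stable under homotopies of $f$ relative to $Z$;
\item[2)] $\beta(0)>0$, and $\sup_\A\max_ZE_{\sigma_*}\circ f<\beta(0)$ for some $\sigma_*>0$.
\end{enumerate}
\end{defi}

For a single relative homotopy class, the last condition just means that $\max_Z\Le\circ f<\beta(0)$. The function $\beta$ is an infimum of continuous non-decreasing functions, so it is non-decreasing and continuous at $0$. It is locally Lipschitz on $(0,\infty)$, because $\beta(\tau)\le(\tau/\sigma)^2\beta(\sigma)$ for $\tau\ge\sigma$.

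\section{First and Second Variations of Energy}

For a field $V$ along $u$, we write
\[
DV=aT+W,\qquad W\perp T.
\]
Let $\Gamma=\exp_u(\tau V)$ and $\partial_s\Gamma=\rho T$ with $|T|=1$, where $s$ remains the arc length of $u$. Then $E_\sigma(\Gamma)=\int(\rho+|T'|^2/\rho)\,ds$. At $\tau=0$ we have
\[
\partial_\tau\rho=a,\qquad D_\tau T=W,\qquad D_\tau T'=W'+\sigma R(V,T)T.
\]
Hence
\begin{equation}\label{first}
dE_\sigma(u)V=\int\Big((1-3|K|^2)\s{T}{DV}+2\sigma\s{K}{D^2V+R(V,T)T}\Big)ds.
\end{equation}
With $P=(1-3|K|^2)T-2K'$, the Euler--Lagrange equation becomes
\begin{equation}\label{EL}
T'=K,\qquad 2K'=(1-3|K|^2)T-P,\qquad P'=2\sigma^2R(K,T)T.
\end{equation}
Since $K'=\nabla^\perp K-|K|^2T$, we also have $P=(1-|K|^2)T-2\nabla^\perp K$. Solutions therefore satisfy
\begin{gather}
\s PT=1-|K|^2,\qquad 2(T\wedge K)'=P\wedge T,\label{cons}\\
2(\nabla^\perp)^2K=(1-|K|^2)K-2\sigma^2R(K,T)T.\label{curv}
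\end{gather}

\begin{prop}
At a smooth solution of \eqref{EL} with $\sigma\le1$, the second variation is
\begin{equation}\label{hess}
Q(V)=\int\Big(2|W'-aK|^2+(1-3|K|^2)|W|^2-2a\s PW+\s{R(V,T)V}{P}\Big)ds+\mathcal R(V).
\end{equation}
The quadratic form $\mathcal R$ vanishes if $g$ is flat. In general,
\[
|\mathcal R(V)|\le C(M,g)\,\sigma\,(1+\|K\|_\infty)\int\big(|V|^2+|DV|^2+|W'|^2\big)ds.
\]
\end{prop}

\begin{proof}
Differentiating $\rho+|T'|^2/\rho$ twice gives
\[
Q(V)=\int\Big((1-|K|^2)\partial^2_\tau\rho+2|D_\tau T'-aK|^2+2\s{K}{D_\tau^2T'}\Big)ds.
\]
Commuting derivatives, we find
\[
D_\tau^2T'=(D_\tau^2T)'+\sigma\big(2R(V,T)W+R(V,DV)T+(\nabla_VR)(V,T)T\big).
\]
We put into $\mathcal R$ all terms containing $\sigma R$ or $\sigma\nabla R$. It remains to compute the integral of $(1-|K|^2)\partial_\tau^2\rho-2\s{K'}{D_\tau^2T}$. By \eqref{EL}, \eqref{cons} and $\s{T}{D_\tau^2T}=-|W|^2$, this integrand equals
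\[
\s{P}{(\partial^2_\tau\rho)T+D_\tau^2T}+(1-3|K|^2)|W|^2.
\]
We conclude with the identity $(\partial_\tau^2\rho)T+2aW+D_\tau^2T=D_\tau^2\partial_s\Gamma=R(V,T)V$.
\end{proof}

\section{Palais--Smale Condition}

The next statement is essentially due to Langer and Singer \cite{LS2}; see also \cite{MR}. We include a proof in the form that we need.

\begin{prop}\label{PS}
The space $X$ is a smooth submanifold of $W^{2,2}(S^1,\R^q)$, with $T_uX=\{V:a\text{ is constant}\}$. For $\sigma>0$, the sublevel sets of $E_\sigma$ are complete, $dB$ is bounded on them, and $E_\sigma$ satisfies the Palais--Smale condition. Its critical points on $X$ are smooth and solve \eqref{EL}.
\end{prop}

\begin{proof}
\textbf{Step 1}: the constraint.

Given $\alpha\in W^{1,2}(S^1)$ and a field $\xi$ parallel along $u|_{[0,1]}$, we solve
\[
DV=\alpha T+\sin^2(\pi t)\,\xi^\perp+\Big(\int_0^1\s\xi T\,dt\Big)T,\qquad V(0)=0.
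\]
The form $\int\sin^2(\pi t)|\xi^\perp|^2dt+(\int\s\xi T\,dt)^2$ is positive definite, so exactly one $\xi$ gives $V(1)=0$. Then $a-\alpha$ is constant and $\|V\|_{W^{2,2}}\le C\|\alpha\|_{W^{1,2}}$. Thus $u\mapsto|\dot u|$, with values in $W^{1,2}/\R$, is a submersion along $X$.

On a sublevel set, Wirtinger's inequality $\Le(u)\int|\partial_s^2u|^2ds\ge4\pi^2$ bounds the length from below. Such a set is therefore closed and bounded in $W^{2,2}$, and compact in $C^1$. On it, $dB$ is bounded and the constant $C$ above is uniform.

\textbf{Step 2}: compactness.

A Palais--Smale sequence $u_j$ subconverges to some $u\in X$, weakly in $W^{2,2}$ and strongly in $C^1$. The map $(y,z)\mapsto(I-\Pi_y)(y-z)$ vanishes to second order on the diagonal of $M\times M$. Hence $(I-\Pi_{u_j})(u_j-u)\to0$ in $W^{2,2}$. Also, $2\s{\dot u_j-\dot u}{\dot u_j}$ differs by a constant from $|\dot u_j-\dot u|^2$, which tends to $0$ in $W^{1,2}$. Step 1 then provides $V_j\in T_{u_j}X$ with $V_j-(u_j-u)\to0$ in $W^{2,2}$. Strong convergence follows from
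\[
o(1)=dE_\sigma(u_j)V_j=2\sigma^2\Le(u_j)^{-3}\int_0^1\s{\ddot u_j}{\ddot u_j-\ddot u}\,dt+o(1).
\]

\textbf{Step 3}: regularity.

At a critical point there is a multiplier $\mu\in W^{-1,2}$ with $(P+\mu T)'=2\sigma^2R(K,T)T$. Thus $-2\nabla^\perp K=(P+\mu T)^\perp\in W^{1,2}$, and $u$ is smooth by iteration. Every field is then the sum of an element of $T_uX$ and a tangential field. By invariance under reparametrisation, $u$ is stationary for all variations.
\end{proof}

Tangential fields lie in the kernel of $Q$, and those in $T_uX$ form the line $\R T$. So on $T_uX$ the form $Q$ has index $\Ind(u)$ and nullity $\Null(u)+1$. By \eqref{hess}, it is there a compact perturbation of $2\sigma^2\int|D^2V|^2ds$, hence Fredholm.

\section{Min-Max Construction of Critical Points of Bounded Index}

Fix an admissible family $\A$ of dimension $d$. We first recall the argument of Lazer and Solimini \cite{LSo}.

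\begin{lemma}\label{LS}
Let $F:X\to\R$ be smooth and bounded below, with complete sublevel sets. Assume that $F$ satisfies the Palais--Smale condition and has a Fredholm Hessian of finite index at each critical point. Then its critical values form a null set. If $c=\inf_\A\max_YF\circ f>\sup_\A\max_ZF\circ f$, then $F$ has a critical point of index at most $d$ at level $c$.
\end{lemma}

\begin{proof}
The first claim follows from the Lyapunov--Schmidt reduction and Sard's theorem.

Suppose that the second fails. By compactness, there are regular values $c_1<c<c_2$, above all boundary values, such that every critical point in $F^{-1}[c_1,c_2]$ has index greater than $d$. By the theorem of Marino and Prodi \cite{MP}, an arbitrarily $C^2$-small perturbation supported near these points preserves the Palais--Smale condition and leaves only non-degenerate critical points in this strip. Their indices still exceed $d$.

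By Morse theory \cite{Pa}, $\{F\le c_2\}$ is obtained up to homotopy from $\{F\le c_1\}$ by attaching cells of dimension greater than $d$. A member of $\A$ with values in the first set can thus be deformed into the second, relative to $Z$. This contradicts the definition of $c$.
\end{proof}

For $0<\sigma<\sigma_*$, the set $\K_\sigma$ is therefore non-empty and compact. Let $b_-(\sigma)$ and $b_+(\sigma)$ be the minimum and maximum of $B$ on it.

\begin{prop}\label{deriv}
If $\beta$ is differentiable at $\sigma\in(0,\sigma_*)$, then $2\sigma b_-(\sigma)\le\beta'(\sigma)\le2\sigma b_+(\sigma)$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. Choose a smooth $\psi:\R\to\R$ with $0\le\psi'\le1$, such that
\[
\psi=0\ \text{ on }[b_--\varepsilon,b_++\varepsilon],\qquad b_--2\varepsilon\le b-\psi(b)\le b_++2\varepsilon\ \text{ for all }b.
\]
For small $t\ge0$, let $c(t)$ be the min-max level of $F_t=E_\sigma+t\psi(B)$. It is continuous in $t$, because $|\psi(B)|\le C(1+F_t)$. Moreover,
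\begin{equation}\label{squeeze}
c(t)+t(b_--2\varepsilon)\le\beta\big(\sqrt{\sigma^2+t}\,\big)\le c(t)+t(b_++2\varepsilon).
\end{equation}

We have $dF_t(u)=dE_\tau(u)$ with $\tau^2=\sigma^2+t\psi'(B(u))$. A Palais--Smale sequence for $F_t$ thus has a subsequence which is Palais--Smale for some $E_\tau$. At a critical point, the two Hessians differ by a form of rank at most one. For small $t$, Lemma \ref{LS} gives a critical point $u_t$ of $F_t$ at level $c(t)$, of index at most $d$.

As $t\to0$, the $u_t$ form Palais--Smale sequences for $E_\sigma$, and their limits lie in $\K_\sigma$. Hence $\psi(B)$ vanishes near $u_t$ for all small $t$, so $c(t)$ is a critical value of $E_\sigma$. A continuous function on an interval with values in a null set is constant. Thus $c(t)=\beta(\sigma)$ for small $t$. It remains to let $t\to0$ and then $\varepsilon\to0$ in \eqref{squeeze}.
\end{proof}

\section{A Priori Estimates}

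In this section, $u$ is a critical point of $E_\sigma$ of length $L$, with $\Lambda^{-1}\le E_\sigma(u)\le\Lambda$. The constants $c,C>0$, and the required smallness of $\sigma$, depend only on $(M,g,\Lambda)$. On the circle of the variable $x$, let
\[
S=\{|K|\ge1/2\},
\]
and let $J$ be the cardinality of a maximal $1$-separated subset of $S$.

\begin{lemma}\label{apriori}
We have $L\ge c$. The fields $P$, $K$ and each $x$-derivative of $K$ are uniformly bounded. If $S=\varnothing$, then $u$ is a geodesic. Otherwise,
\begin{equation}\label{decay}
|K|+|K'|+|P-T|\le Ce^{-\dist(x,S)/4}.
\end{equation}
Finally, $cJ\le\sigma B(u)\le CJ$.
\end{lemma}

\begin{proof}
If $L\le\inj(M)/2$, we test \eqref{first} with $V=\frac12\nabla\dist^2(\cdot,u(0))$. This field satisfies $|V|+|\nabla V-I|+|\nabla^2V|\le CL$ along $u$. We get $|L-\sigma^2B(u)|\le CL$, hence $\Lambda^{-1}\le E_\sigma(u)\le CL$.

By \eqref{EL}, the oscillation of $|P|$ is at most $C\sigma\int|K|\,ds\le C\sigma$. An integration by parts gives
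\[
\int|P|^2ds=\int\Big((1-3|K|^2)\s TP+4\sigma^2\s{K}{R(K,T)T}\Big)ds\le3\Lambda\max|P|+C.
\]
As $L\ge c$, it follows that $|P|\le C$. Then \eqref{cons} bounds $K$, and \eqref{EL} bounds its derivatives.

By \eqref{curv}, the function $h=|K|^2$ satisfies $h''\ge(1-h-C\sigma^2)h\ge h/4$ outside $S$. The maximum principle gives $h=0$ if $S=\varnothing$, and $h\le e^{-\dist(x,S)/2}$ otherwise. Since $|(\nabla^\perp)^2K|\le C|K|$, we have $|K'(x)|\le C\max_{[x-1,x+1]}|K|$. This proves \eqref{decay}, and hence $\sigma B(u)\le CJ$. The reverse inequality holds because $K$ is uniformly Lipschitz.
\end{proof}

The next proof tests the second variation with the norm of the curvature, an idea which goes back to Simons \cite{Si}. It needs two normal directions.

\begin{prop}\label{count}
We have $\Ind(u)+\Null(u)\le C\sigma B(u)+C$. If $m\ge3$, then $\Ind(u)\ge c\,\sigma B(u)-C$.
\end{prop}

\begin{proof}
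\textbf{Step 1}: reduction to a form in $W$.

For a normal field $W$, put
\begin{equation}\label{q}
\q(W)=\int\big(2|W'|^2+(1-3|K|^2)|W|^2\big)dx,\qquad\|W\|^2=\int\big(|W'|^2+|W|^2\big)dx.
\end{equation}
Mark $k$ equally spaced points on the curve. Under $mk$ linear conditions on $W$, the equation $DV=W$ has a solution vanishing at these points. This solution satisfies $a=0$ and $\int|V|^2ds\le(L/k)^2\int|W|^2ds$. By \eqref{hess},
\begin{equation}\label{Qq}
|\sigma^{-1}Q(V)-\q(W)|\le C(\sigma+k^{-2})\|W\|^2.
\end{equation}

\textbf{Step 2}: upper bound.

Cover $S$ by at most $CJ/\delta$ non-overlapping intervals of length at most $\delta$. Require that $W$ vanish at one point of each. For a fixed small $\delta$, Poincaré's inequality gives $3\int_S|K|^2|W|^2\le\int|W'|^2$. Outside $S$ we have $1-3|K|^2\ge1/4$, so $\q(W)\ge\frac14\|W\|^2$. For a fixed large $k$, \eqref{Qq} shows that $Q$ is positive definite on a subspace of $T_uX$ of codimension at most $CJ+C$.

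\textbf{Step 3}: lower bound.

Let $x_0\in S$. Then $\int_{|x-x_0|\le1}|K|^4dx\ge c_0$, with $c_0>0$ uniform. Take a cut-off $0\le\varphi\le1$ equal to $1$ on this interval, supported in $\{|x-x_0|\le r\}$, with $\int\varphi'^2\le C/r$. Multiplying \eqref{curv} by $\varphi^2K$ gives
\[
\int\Big(2|\nabla^\perp(\varphi K)|^2+(1-|K|^2)\varphi^2|K|^2\Big)dx\le\int2\varphi'^2|K|^2dx+C\sigma^2r.
\]
We fix $r$ large, and then take $\sigma$ small, so that the right side is at most $c_0/2$ and $2r<L/\sigma$.

As $m\ge3$, there are orthonormal normal fields $\nu_1,\nu_2$ on the support of $\varphi$ with $\nabla^\perp\nu_i=0$. Set $W_i=\varphi|K|\nu_i$. Since $\nu_i'=-\s{\nu_i}KT$,
\[
|W_1'|^2+|W_2'|^2\le2|\nabla^\perp(\varphi K)|^2+\varphi^2|K|^4.
\]
Therefore
\[
\frac{\q(W_1)+\q(W_2)}2\le\int\Big(2|\nabla^\perp(\varphi K)|^2+(1-2|K|^2)\varphi^2|K|^2\Big)dx\le\frac{c_0}2-\int\varphi^2|K|^4dx\le-\frac{c_0}2.
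\]
As $\|W_i\|^2\le Cr$, one of the two fields satisfies $\q(W_i)\le-c\|W_i\|^2$.

We can do this at $cJ$ points of $S$ with disjoint supports. The same inequality then holds on the span of the resulting fields. For a fixed large $k$, \eqref{Qq} yields $\Ind(u)\ge cJ-mk$.
\end{proof}

\section{Limiting Procedure}

In this section and the next, $u_n$ is as in Theorem \ref{seq}, and we extract subsequences freely. We may assume that $L_n=\Le(u_n)\to L>0$. We view $u_n$ as an $L_n$-periodic curve of unit speed, and we express fields along $u_n$ in a parallel orthonormal frame defined on $\R$.

\begin{theorem}\label{limit}
The curves $u_n$ converge locally uniformly to an $L$-periodic geodesic $\gamma$. The fields $P_n$ converge locally uniformly to a parallel field $P$ along $\gamma$, and $T_n\rightharpoonup\dot\gamma=\lambda P$ for a constant $\lambda\in\R$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: almost conserved quantities.

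In the frame bundle, the framed curve has velocity $\sum_\alpha T_n^\alpha H_\alpha$, where the $H_\alpha$ are the standard horizontal fields. We may assume that the framed curves converge locally uniformly, and that $T_n$ converges weakly-$*$ in $L^\infty$. The equation passes to the limit. So the limit frame is parallel along the limit curve $\gamma$, and $T_n\rightharpoonup\dot\gamma$ in these frames.

By \eqref{EL} and \eqref{cons}, the $s$-derivatives of $P_n$ and of $P_n\wedge T_n\wedge K_n$ are $O(\sigma_n)$. Hence, locally uniformly in $s$, $P_n$ tends to a constant $P\in\R^m$ and $|P_n\wedge T_n\wedge K_n|$ tends to a constant $\omega$. Whenever $\sigma_nx_n$ is bounded, $T_n(x_n+\cdot)$ subconverges in $C^2_{\mathrm{loc}}$ to a solution of the pendulum system
\begin{equation}\label{pend}
T'=K,\quad2K'=(1-3|K|^2)T-P,\quad|T|=1,\quad\s PT=1-|K|^2,\quad|P\wedge T\wedge K|=\omega.
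\end{equation}

\textbf{Step 2}: averages of the pendulum.

We claim that there is $\lambda\in\R$ such that $\frac1r\int_0^rT\,dx\to\lambda P$ as $r\to\infty$, uniformly over all solutions of \eqref{pend}. If $P=0$, then $|K|=1$ and $T''=-T$, and the claim is clear.

Suppose that $p=|P|>0$. Since $P\wedge T=2(T\wedge K)'$, the component of $T$ orthogonal to $P$ has average $O(1/r)$. The function $z=\s PT$ takes values in $I=[-p,\min(1,p)]$. Computing the Gram determinant of $P,T,K$, and using the equation, we find
\[
z'^2=G(z)-\omega^2,\qquad2z''=\frac{dG}{dz}(z),\qquad G(z)=(1-z)(p^2-z^2).
\]
The cubic $G$ vanishes at the ends of $I$, and has exactly one critical point inside $I$, a maximum. So $I\cap\{G\ge\omega^2\}$ is an interval, and there are three cases.
\begin{itemize}
\item The interval is a point. Then $z$ is this constant.
\item Its ends are simple zeros of $G-\omega^2$. Then $z$ is a translate of one fixed periodic function.
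\item We have $p=1$ and $\omega=0$. Then $z\equiv1$ or $z=1-2\sech^2((x-x_0)/\sqrt2)$.
\end{itemize}
In each case the averages of $z$ converge uniformly to a single number. This proves the claim.

\textbf{Step 3}: conclusion.

Cut a bounded $s$-interval into pieces of length $r\sigma_n$. Let $n\to\infty$, and then $r\to\infty$. Steps 1 and 2 show that the average of $T_n$ over the interval tends to $\lambda P$. Thus $\dot\gamma=\lambda P$ is constant in a parallel frame.
\end{proof}

\begin{theorem}\label{bubble}
Assume that $\sigma_nB(u_n)$ is bounded. There are $N\ge0$ sequences of points $x^i_n\in[0,L_n/\sigma_n)$, whose mutual distances on the circle tend to infinity, such that $T_n(x_n^i+\cdot)$ converges in $C^2_{\mathrm{loc}}$ to
\begin{equation}\label{border}
T^i=\cos\theta\,P+\sin\theta\,e^i,\qquad\theta(x)=4\arctan\exp(x/\sqrt2),
\end{equation}
with $P,e^i$ orthonormal. We have $\dot\gamma=P$, $\sigma_nB(u_n)\to4\sqrt2N$ and $E_{\sigma_n}(u_n)\to\Le(\gamma)$. The convergence $u_n\to\gamma$ is smooth away from the limits of $s_n^i=\sigma_nx_n^i$. If $N=0$, the $u_n$ are geodesics.
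\end{theorem}

\begin{proof}
By Lemma \ref{apriori}, the numbers $J_n$ are bounded. So $S_n$ splits into $N$ clusters of bounded diameter whose mutual distances diverge. If $N=0$, the $u_n$ are geodesics. Choose $x_n^i$ in the $i$-th cluster. Then
\begin{equation}\label{decay2}
|K_n|+|K_n'|+|P_n-T_n|\le C\sum_{i=1}^Ne^{-\dist(x,x^i_n)/4}.
\end{equation}
In particular, $K_n$ and $P_n-T_n$ tend to $0$ in $L^2(ds)$. Hence $\dot\gamma=P$, $|P|=1$ and $E_{\sigma_n}(u_n)\to L=\Le(\gamma)$.

Away from the limits of $s_n^i$, we have $|K_n|\le Ce^{-c/\sigma_n}$. Interpolating with the bounds on higher derivatives, we see that $DT_n$ and all its $s$-derivatives tend to $0$ there. This gives the smooth convergence.

The limit $T^i$ solves \eqref{pend}, and $K^i=(T^i)'$ is non-zero and decays at infinity. Thus $\omega=0$, and we are in the third case above. After a bounded shift of $x_n^i$, we get $|K^i|^2=2\sech^2(x/\sqrt2)$. The plane spanned by $T^i(0)$ and $K^i(0)$ contains $P$, and $T^i$ stays in this plane by uniqueness for the differential equation. This gives \eqref{border}. Finally, $\int|K^i|^2dx=4\sqrt2$, and \eqref{decay2} shows that no energy is lost between the clusters.
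\end{proof}

\section{Semi-Continuity of the Index}

Let $Q_n$ be the second variation of $E_{\sigma_n}$ at $u_n$. When $\gamma$ is not constant, its index and nullity are those of
\[
Q_\gamma(V)=\int_0^L\big(|(DV)^\perp|^2-\s{R(V,\dot\gamma)\dot\gamma}V\big)ds
\]
on normal fields. In the setting of Theorem \ref{bubble}, let $\q^i$ be the form \eqref{q} of $T^i$, defined on the fields $w\in W^{1,2}(\R,\R^m)$ orthogonal to $T^i$.

\begin{lemma}\label{spec}
The form $\q^i$ has index $m-2$ and nullity $m-1$.
\end{lemma}

\begin{proof}
Let $w_0$ be the component of $w$ in the plane of $T^i$, and let $w_1,\dots,w_{m-2}$ be the other components. With $y=x/\sqrt2$,
\[
\frac{\q^i(w)}{\sqrt2}=\int\big((\partial_yw_0)^2+(1-2\sech^2y)w_0^2\big)dy+\sum_{j=1}^{m-2}\int\big((\partial_yw_j)^2+(1-6\sech^2y)w_j^2\big)dy.
\]
Both Schrödinger operators have essential spectrum $[1,\infty)$. Their kernels are spanned by $\sech y$ and $\sech y\tanh y$ respectively. The first function has no zero and the second has one. By Sturm's theorem, the indices are $0$ and $1$.
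\end{proof}

\begin{theorem}\label{lsc}
We always have $\Ind(\gamma)\le\liminf\Ind(u_n)$. If $\sigma_nB(u_n)$ is bounded, then \eqref{low} holds.
\end{theorem}

\begin{proof}
We may assume that $\gamma$ is not constant, so that $\lambda\ne0$.

\textbf{Step 1}: closing up a variation.

Fix $\chi\in C_c^\infty(0,L/2)$ with $\int\chi\,ds=1$. Let $U$ be a smooth periodic normal field along $u_n$, and let $v\in T_{u_n(0)}M$. There is a unique field $\xi$, parallel on $[0,L_n]$, for which
\begin{equation}\label{close}
DV_n=U+\chi\xi,\qquad V_n(0)=V_n(L_n)=v
\end{equation}
has a solution. This solution is smooth, periodic, and linear in $(U,v)$. For it, $a$, $W-U$ and $(W-U)'$ are $O(|\xi|)$.

\textbf{Step 2}: variations of the geodesic.

Let $V$ be a smooth normal field along $\gamma$. We let $V$ act on the tangent of $u_n$ by an infinitesimal rotation. Define skew-symmetric maps by
\[
A\zeta=\frac{\s\zeta{\dot\gamma}DV-\s\zeta{DV}\dot\gamma}{|\dot\gamma|^2},\qquad A_n(s)=\Pi_{u_n(s)}A(sL/L_n)\Pi_{u_n(s)}.
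\]
Then $A_n\to A$ uniformly, $A_n'=O(\sigma_n)$, and $A_nT_n\rightharpoonup A\dot\gamma=DV$. Solve \eqref{close} with $U=A_nT_n$ and $v=\Pi_{u_n(0)}V(0)$. The weak convergence gives $\xi\to0$, and $V_n\to V$ uniformly. By \eqref{hess} and an integration by parts,
\begin{align*}
Q_n(V_n)&=\int\Big(2|A_nK_n|^2+(1-3|K_n|^2)|A_nT_n|^2+\s{R(V_n,T_n)V_n}{P_n}\Big)ds+o(1)\\
&=\int\Big(\s{A_nP_n}{A_nT_n}+\s{R(V_n,T_n)V_n}{P_n}\Big)ds+o(1).
\end{align*}
The last integrand is linear in $T_n$, and all its other factors converge uniformly. As $P=\dot\gamma/\lambda$, we obtain
\[
Q_n(V_n)\longrightarrow\lambda^{-1}Q_\gamma(V).
\]
The map $V\mapsto V_n$ is linear, so these forms converge on every finite-dimensional space. If $\lambda>0$, this proves the first claim. If $\lambda<0$, then $\Ind(u_n)\to\infty$, since $Q_\gamma$ is positive definite on spaces of arbitrarily large dimension.

\textbf{Step 3}: variations of the loops.

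Assume that $\sigma_nB(u_n)$ is bounded, so that $\lambda=1$. Let $w^i\perp T^i$ be smooth and compactly supported. Let $\widetilde V_n$ solve \eqref{close} with $v=0$ and
\[
U(s)=\sigma_n^{-1/2}\sum_{i}w^i\Big(\frac{s-s_n^i}{\sigma_n}\Big)^{\perp},
\]
where each term is viewed as a field along the closed curve. Both $U$ and $U'$ are bounded in $L^2(ds)$ and are $O(\sqrt{\sigma_n})$ in $L^1(ds)$. So $\xi$ and $\widetilde V_n$ tend to $0$ uniformly. For the fields of Step 2, the quantities $V_n$, $DV_n$ and $W'$ are uniformly bounded. Hence the mixed terms in \eqref{hess} tend to $0$, and
\[
Q_n(V_n+\widetilde V_n)\longrightarrow Q_\gamma(V)+\sum_i\q^i(w^i).
\]
Lemma \ref{spec} and a density argument give \eqref{low}.
\end{proof}

\begin{theorem}\label{usc}
If $\sigma_nB(u_n)$ is bounded, then \eqref{up} holds.
\end{theorem}

\begin{proof}
Suppose that, along a subsequence, $Q_n\le0$ on a subspace of $T_{u_n}X$ of dimension $k$. Identify this subspace isometrically with $\R^k$, using the squared norm $\int(|V|^2+|DV|^2)ds$. Let $V_n$ correspond to a fixed vector $\zeta\in\R^k$, and write $DV_n=a_nT_n+W_n$. The constants $a_n$ are bounded. Since $Q_n(V_n)\le0$, formula \eqref{hess} bounds $\int|W_n'|^2ds$.

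After extraction, $V_n\to V$ uniformly and weakly in $W^{1,2}$, and
\[
\sqrt{\sigma_n}\,W_n(s_n^i+\sigma_n\,\cdot)\rightharpoonup w^i\quad\text{in }W^{1,2}_{\mathrm{loc}}(\R).
\]
The limits depend linearly on $\zeta$. Each $w^i$ lies in the domain of $\q^i$. The function $\s{DV}{\dot\gamma}=\lim a_n$ is constant, hence zero by periodicity. So $V$ is a normal field plus a constant multiple of $\dot\gamma$.

Since $K_n$ and $P_n-T_n$ tend to $0$ in $L^2(ds)$,
\begin{equation}\label{split}
Q_n(V_n)=\int\big(2|W_n'|^2+|W_n|^2\big)ds-3\int|K_n|^2|W_n|^2ds-\int\s{R(V,\dot\gamma)\dot\gamma}V\,ds+o(1).
\end{equation}
By \eqref{decay2}, the second integral converges to $\sum_i\int|K^i|^2|w^i|^2dx$. We split the first integral into the intervals $|s-s_n^i|\le r\sigma_n$ and their complement. The restriction of $W_n$ to the complement still converges weakly to $(DV)^\perp$. Using weak lower semi-continuity on each part, and letting $r\to\infty$, we obtain
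\[
Q_\gamma(V)+\sum_i\q^i(w^i)\le0.
\]

If $V$ and all the $w^i$ vanish, then \eqref{split} forces $W_n\to0$ in $L^2$, and so $\zeta=0$. The map $\zeta\mapsto(V,w^1,\dots,w^N)$ is therefore injective. By Lemma \ref{spec},
\[
k\le\Ind(\gamma)+\Null(\gamma)+1+(2m-3)N.
\]
Since $Q_n\le0$ on a subspace of dimension $\Ind(u_n)+\Null(u_n)+1$, the theorem follows.
\end{proof}

\section{Expansion of the Min-Max Level}\label{expansion}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\sigma_n\to0$ and $u_n\in\K_{\sigma_n}$. The energies tend to $\beta(0)>0$, and Proposition \ref{count} bounds $\sigma_nB(u_n)$. Theorem \ref{seq}(3) gives the convergence, and \eqref{low} gives $\Ind(\gamma)+(m-2)N\le d$. Thus $N\le N_0$.

As the sequence was arbitrary, $\limsup_{\sigma\to0}\sigma b_+(\sigma)\le4\sqrt2N_0$. For the same reason, $b_+(\sigma)=0$ for all small $\sigma$ if $N_0=0$. The statements on $\beta$ follow by integrating the upper bound of Proposition \ref{deriv}.
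\end{proof}

Let $\mathcal S$ be the set of lengths of closed geodesics, including $0$. The next estimate requires no bound on the number of loops, which is why it also applies to surfaces.

\begin{prop}\label{identity}
Let $g$ be analytic or bumpy. Then $\mathcal S$ is closed and discrete. For each $\Lambda$ there are $C,\vartheta>0$ such that, for small $\sigma$, every critical point with $\Lambda^{-1}\le E_\sigma(u)\le\Lambda$ satisfies
\[
\dist\big(E_\sigma(u)-2\eta,\ \mathcal S\big)\le C\eta^{1+\vartheta},\qquad\text{where }\eta=\sigma^2B(u).
\]
\end{prop}

\begin{proof}
\textbf{Step 1}: geodesic polygons.

Fix an integer $k>4\Lambda/\inj(M)$. Consider $\mathcal E(y)=k\sum_{j\in\Z/k\Z}\dist^2(y_j,y_{j+1})$ near the compact set of polygons with sides at most $\inj(M)/2$. Its critical points are closed geodesics with equally spaced vertices, and its critical values are their squared lengths. The function $\mathcal E$ is analytic if $g$ is, and Morse--Bott if $g$ is bumpy.

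In both cases, $|\mathcal E-\mathcal E(y^0)|\le C|\nabla\mathcal E|^{1+\vartheta}$ near each critical point $y^0$, for some $\vartheta\in(0,1]$. This is the gradient inequality of \L ojasiewicz \cite{Lo} in the first case, and the Morse--Bott lemma in the second. By compactness there are finitely many critical values. As $k$ may be taken arbitrarily large, $\mathcal S$ is closed and discrete. Compactness also gives
\begin{equation}\label{loj}
\dist(\sqrt{\mathcal E},\mathcal S)\le C|\nabla\mathcal E|^{1+\vartheta}\qquad\text{wherever }\mathcal E\ge c.
\end{equation}

\textbf{Step 2}: the pair $(u,P)$ almost follows the geodesic flow.

We may assume that $\eta$ is small and positive. By Lemma \ref{apriori}, $\sigma\le\sigma J\le C\eta$, and
\[
\int|T-P|\,ds\le C\eta,\qquad\int|DP|\,ds\le C\sigma^2J\le C\eta^2.
\]
Some point has $x$-distance at least $c/\eta$ from $S$. Applying \eqref{decay} there, we find that $|P|=1+O(\eta^2)$ everywhere.

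Let $s_j=jL/k$ and $y_j=u(s_j)$. Let $c_j:[s_j,s_{j+1}]\to M$ be the minimising geodesic from $y_j$ to $y_{j+1}$, and let $l_j$ be its length. By Gronwall's lemma, $(u,P)$ stays within $O(\eta)$ of an orbit of the geodesic flow on $[s_j,s_{j+1}]$. As this interval is shorter than $\inj(M)/4$, the pair $(u,P)$ also stays within $O(\eta)$ of $(c_j,\dot c_j)$. Consequently,
\[
l_j=L/k+O(\eta),\qquad|\nabla\mathcal E(y)|\le C\eta,\qquad\sqrt{\mathcal E(y)}=\sum_jl_j+O(\eta^2).
\]

\textbf{Step 3}: the length of the polygon.

Let $\Xi$ be the gradient of the longitudinal Fermi coordinate of the geodesic extending $c_j$. Then $l_j=\int_{s_j}^{s_{j+1}}\s\Xi T\,ds$. At distance $r$ from a geodesic one has $|\Xi|^2=1+O(r^2)$. So along $u$, we have $|\Xi|^2=1+O(\eta^2)$ and $|\Xi-P|\le C\eta$. The identity
\[
\s{\Xi-P}T=\s{\Xi-P}{T-P}+\tfrac12\big(|\Xi|^2-|P|^2-|\Xi-P|^2\big)
\]
and \eqref{cons} now give
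\[
\sum_jl_j=\int\s PT\,ds+O(\eta^2)=L-\eta+O(\eta^2).
\]
Since $L-\eta=E_\sigma(u)-2\eta$, the proposition follows from \eqref{loj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\phi=\beta-\beta(0)$. For almost every small $\sigma$, Proposition \ref{deriv} gives $u_\sigma\in\K_\sigma$ such that $\eta_\sigma=\sigma^2B(u_\sigma)$ satisfies $2\eta_\sigma\le\sigma\phi'(\sigma)$. Since $\phi'$ is integrable, $\eta_\sigma\to0$ along some sequence $\sigma\to0$. Proposition \ref{identity} then shows that $\beta(0)\in\mathcal S$. As $\mathcal S$ is discrete, it also shows that
\begin{equation}\label{phieta}
|\phi(\sigma)-2\eta_\sigma|\le C\eta_\sigma^{1+\vartheta}\qquad\text{whenever $\sigma$ and $\eta_\sigma$ are small}.
\end{equation}
Either $2\eta_\sigma\ge\phi(\sigma)$, or $2\eta_\sigma<\phi(\sigma)$ and \eqref{phieta} applies. In both cases,
\begin{equation}\label{mono}
\sigma\phi'\ge\phi-C\phi^{1+\vartheta}\qquad\text{for almost every small }\sigma.
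\end{equation}

If $\phi$ vanishes at some positive $\sigma$, then it vanishes near $0$, and we take $N=0$. Suppose that $\phi>0$. Then \eqref{mono} gives $\sigma\phi'\ge\phi/2$, hence $\phi\le C\sqrt\sigma$. Inserting this into \eqref{mono} yields
\[
\frac d{d\sigma}\log\frac{\phi(\sigma)}\sigma\ge-C\sigma^{\vartheta/2-1}.
\]
The right side is integrable, so $\phi(\sigma)/\sigma$ has a finite limit $\mu\ge0$ as $\sigma\to0$.

Choose $\sigma_n\to0$ with $\phi'(\sigma_n)\le\mu+1$. Then $\sigma_nB(u_{\sigma_n})$ is bounded. By Theorem \ref{seq}(3), $2\eta_{\sigma_n}/\sigma_n\to8\sqrt2N$ along a subsequence, with $(m-2)N\le d$. By \eqref{phieta}, $\mu=8\sqrt2N$. If $N$ were $0$, we would have $\eta_{\sigma_n}=0$ and so $\phi(\sigma_n)=0$, which we have excluded.
\end{proof}

\section{Construction of Admissible Families}\label{families}

Let $\mathbb D^d$ be the closed unit ball of $\R^d$. A \emph{sweepout} is a continuous map $h:\mathbb D^d\to C^1(S^1,M)$ which sends the boundary to constant curves. Collapsing the circles over boundary points, we obtain a map $S^{d+1}\to M$. The Birkhoff width $w$ of a homotopy class is the infimum of $\max\Le\circ h$ over the sweepouts inducing it.

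We fix a non-trivial class. By the Hurewicz theorem, there is one with $d+1\le m$. Its width is positive, since curves shorter than $\inj(M)$ contract canonically to their initial points.

A continuous family of smooth immersions defines a map into $X$ by reparametrisation at constant speed, with fixed origin. A homotopy of that map can be composed with the inverse reparametrisations, without changing $\Le$ or $B$. We use this identification freely.

The idea of tightening sweepouts by the heat flow is taken from Lin and Wang \cite{LW}. We use the fact that, for smooth closed curves in a closed manifold, this flow exists for all time and depends continuously on the initial curve \cite{Ot}.

\begin{proof}[Proof of Theorem \ref{main}(3)]
\textbf{Step 1}: the loss of length controls the curvature.

Let $w<\ell\le2w$. There is a smooth sweepout in our class whose curves have speed at most $\ell$. To get one, take a smooth sweepout $h$ with $\max\Le\circ h<\ell$, and reparametrise each curve proportionally to $\int(|\partial_th|^2+\varepsilon^2)^{1/2}dt$, with $\varepsilon$ small.

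Evolve all its curves by $\partial_\tau v=H$, where $H=D_t\dot v$. Since $(\partial_\tau-\partial_t^2)|\dot v|^2=-2|H|^2$, the bound $|\dot v|\le\ell$ persists. Using $D_\tau H=D_t^2H+R(H,\dot v)\dot v$, we also have
\[
\frac d{d\tau}\|\dot v\|^2_{L^2}=-2\|H\|^2_{L^2},\qquad\frac d{d\tau}\|H\|^2_{L^2}\le C\|H\|^2_{L^2}.
\]
Let $h_\ell$ be the sweepout obtained at time $1$. Each of its curves $v$ satisfies
\[
\|H\|_{L^2}^2\le C\big(\ell^2-\|\dot v\|_{L^2}^2\big)\le C_1\big(\ell-\Le(v)\big),
\]
with $C_1$ independent of $\ell$.

Fix $0<\delta\le w/8$ with $3C_1\delta\le w^2/16$, and let $\ell<w+\delta$. If $\Le(v)\ge w-2\delta$, then $|\dot v|\ge\Le(v)-\|H\|_{L^2}\ge w/2$. Such a curve is immersed, and $B(v)\le8w^{-3}\|H\|^2_{L^2}$. With $\sigma_0^2=w^3/(24C_1)$, we get
\begin{equation}\label{tight}
E_{\sigma_0}(v)\le\tfrac23\Le(v)+\tfrac13\ell\le\ell.
\end{equation}

\textbf{Step 2}: the family.

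Choose a compact polyhedron $Y_\ell\subset\{\Le\circ h_\ell>w-2\delta\}$ whose interior contains $\{\Le\circ h_\ell\ge w-\delta\}$. Let $Z_\ell$ be its boundary in $\R^d$. Let $\A$ be the union, over $\ell\in(w,w+\delta)$, of the homotopy classes of $h_\ell|_{Y_\ell}$ in $X$ relative to $Z_\ell$.

Every member of $\A$ extends by some $h_\ell$ to a sweepout in our class, and the added curves have length less than $w-\delta$. Hence $\beta(0)\ge w$. By \eqref{tight}, $\beta(\sigma_0)\le w$, and $E_{\sigma_0}\circ h_\ell\le w-\delta/3$ on $Z_\ell$. So $\A$ is admissible with $\sigma_*=\sigma_0$, and $\beta\equiv w$ on $[0,\sigma_0]$.

By Proposition \ref{deriv}, $b_-(\sigma)=0$ for $0<\sigma<\sigma_0$, so $\K_\sigma$ contains a geodesic. Letting $\sigma\to0$ in Theorem \ref{seq}, we find a closed geodesic $\gamma$ of length $w$ with $\Ind(\gamma)\le d$. Since $\gamma$ minimises $B$, it is critical for every $E_\sigma$, with index at most $\Ind(\gamma)$. Thus $\gamma\in\K_\sigma$ for all $\sigma\le\sigma_0$.
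\end{proof}

Sweepouts can also be made immersed all the way to the boundary. We use the classical device of adding small fast loops, familiar from the theory of regular homotopy (see \cite{Sm}).

\begin{prop}\label{cord}
Let $d\ge1$. The given class is induced by a smooth sweepout whose curves are immersed at all interior points of $\mathbb D^d$. The relative homotopy class of its restriction to a sufficiently large concentric ball is admissible, and has $\beta(0)\ge w$.
\end{prop}

\begin{proof}
Start from a smooth sweepout $h$. The space $\mathbb D^d\times S^1$ deformation retracts onto a circle on which $h$ is constant. So $h^*TM$ is trivial and has two smooth orthonormal sections $e_1,e_2$. Let $\rho(y)=C(1-|y|^2)$, with $C$ so large that $\rho\ge2|\partial_th|$. Set
\[
h_j(y,t)=\exp_{h(y,t)}\Big(\frac{\rho(y)}{2\pi j}\big(\cos(2\pi jt)e_1+\sin(2\pi jt)e_2\big)\Big).
\]
This sweepout is homotopic to $h$, and
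\[
\partial_th_j=\partial_th+\rho\big(-\sin(2\pi jt)e_1+\cos(2\pi jt)e_2\big)+O(\rho/j).
\]
Hence $|\partial_th_j|\ge\rho/4$ for large $j$. Take a concentric ball such that the lengths are at most $w/2$ outside its interior. The inequality $\beta(0)\ge w$ follows as in Step 2 above.
\end{proof}

For $d=0$, one simply takes a non-contractible immersed curve. If $m\ge3$ and $M$ is not a homotopy sphere, the Hurewicz theorem and Poincaré duality provide a class with $d+1\le m/2$. Then $d<m-2$, so $\beta$ is constant near $0$ for these families too.

\section{Counter-examples}\label{examples}

\subsection{A Min-Max Which Creates a Loop}

\begin{proof}[Proof of Proposition \ref{sharp}]
\textbf{Step 1}: the family.

Let $e_1$ be the first coordinate vector. Choose a smooth $c:[-\frac12,\frac12]\to\R^m$ with $c(t)=te_1$ for $|t|\ge\frac14$, whose velocity vanishes only at $0$, and with $\ddot c(0)\ne0$. Let $\chi\in C_c^\infty(-\frac14,\frac14)$ equal $1$ near $0$. For $y\perp\ddot c(0)$, put $c_y(t)=c(t)+t\chi(t)y$. These curves close up in the torus.

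For small $r$, the map $(y,t)\mapsto\dot c_y(t)$ has a single zero in $\{|y|\le r\}\times S^1$. It lies at $(0,0)$ and is non-degenerate. So the curves with $|y|=r$ are immersed, and their unit tangents define a map $S^{m-2}\times S^1\to S^{m-1}$ of degree $\pm1$.

Let $\A$ be the homotopy class of this map $S^{m-2}\to X$, with $Z=\varnothing$. All its curves have length at least $1$. The curves $\varepsilon c_y(t/\varepsilon)$, extended by $te_1$, form a member of $\A$ with lengths $1+O(\varepsilon)$. Thus $\beta(0)=1$.

\textbf{Step 2}: the level.

Since the degree is non-zero, every member of $\A$ contains a curve $u$ whose tangent takes the value $-e_1$. Let $\theta\in[0,\pi]$ be the angle between $T$ and $e_1$. As $\int\cos\theta\,ds=1$, this angle also takes a value $\theta_0$ with $\cos\theta_0\ge1/\Le(u)$. The Modica--Mortola inequality, used as in \cite{Miu,BLNS}, gives
\[
E_\sigma(u)-1\ge\int\big(1-\cos\theta+\sigma^2(\partial_s\theta)^2\big)ds\ge4\sigma\int_{\theta_0}^\pi\sqrt{1-\cos\theta}\,d\theta=8\sqrt2\,\sigma\cos\frac{\theta_0}2\ge\frac{8\sqrt2\,\sigma}{E_\sigma(u)}.
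\]
Hence $\beta(\sigma)(\beta(\sigma)-1)\ge8\sqrt2\sigma$. Theorem \ref{main}(1) gives the matching upper bound. With Proposition \ref{identity}, we get $\sigma_nB(u_n)\to4\sqrt2$ for all $u_n\in\K_{\sigma_n}$. So $N=1$, and by \eqref{border} the convergence is not $C^1$.

\textbf{Step 3}: the index.

The limit has $\Ind(\gamma)=0$ and $\Null(\gamma)=m-1$. By \eqref{low} and the definition of $\K_\sigma$, we have $\Ind(u_n)=m-2$ for large $n$.

Lift $u_n$ to $\R^m$, and let $v\ne0$ be its period. The Killing fields $z\mapsto b+Az$ with $Av=0$ restrict to periodic fields in the kernel of $Q_n$. If such a field is tangent to the curve, it has constant length along it and preserves $\kappa$. As $\kappa$ is not constant, the field vanishes on the curve, hence on its affine span. This span contains a plane parallel to $v$. The restrictions of our Killing fields to that plane form a space of dimension $2m-2$. So $\Null(u_n)\ge2m-2$, and $\Ind(u_n)+\Null(u_n)\ge3m-4$. This is the right side of \eqref{up}.
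\end{proof}

\subsection{Sequences with Positive Viscous Energy}

In $\R^3/\Z^3$, the field $T=(\frac12,\frac{\sqrt3}2\cos2x,\frac{\sqrt3}2\sin2x)$ solves \eqref{EL} with $P=(-4,0,0)$. For $\sigma_n=2/(\pi n)$, it gives closed helices of length $2$ and energy $8$. They converge to a geodesic of length $1$. So in Theorem \ref{seq}(1) the limit may be non-constant while both length and energy are lost.

In $\R^2/\Z^2$, the field $T=(\cos x,\sin x)$ solves \eqref{EL} with $P=0$. This is the flat analogue of the circles in \cite{MR}. For $\sigma_n=1/n$, the circle covered $n$ times has $\sigma_n^2B=2\pi$. Since $|W'|^2=|\nabla^\perp W|^2+|K|^2|W|^2$ in the plane, \eqref{hess} becomes
\[
Q(V)=2\int|\nabla^\perp W-aK|^2ds\ge0.
\]
These critical points have index $0$. The hypothesis $m\ge3$ in Theorem \ref{seq}(2) is therefore necessary.

\end{document}
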